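# Crossover times in large grid networks with activity constraints and time-varying switching rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random-access network on the $d$-dimensional grid in which neighbouring nodes cannot be active together. Active nodes switch off at rate $1$. Unblocked nodes switch on at a rate of order $z$ on the even sublattice and of order $z^{1+\alpha}$ on the odd sublattice. Initially the even nodes are active, and we ask how long the odd nodes must wait as $z\to\infty$. Earlier results concern networks of fixed size. We determine the crossover time, up to a power of $\log z$, for every diverging side length $L\le\infty$. It equals
$$\max\big\{z^{\Gamma_d}L^{-d},\ z^{(\Gamma_1+\dots+\Gamma_d)/(d+1)}\big\},$$
where the $\Gamma_k$ are isoperimetric barriers that we identify. This holds for all $\alpha>0$ when $d=2$ and for small $\alpha$ when $d\ge3$. For rational $\alpha$ the precision is $z^{o(1)}$.

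We deduce the crossover time and the critical exponent for time-varying rates. We also show that, on the infinite planar grid, freezing the rates mispredicts the supercritical crossover by a power of the backlog.

## 1 Introduction

Section 1.1 describes the question and the earlier work. Section 1.2 sets up the model, and Section 1.3 states the results.

### 1.1 Motivation and background

**Metastability in random-access networks.** Hard-core dynamics is the standard model of carrier-sense access in wireless networks. On a bipartite interference graph with high activation rates, one half of the network can keep the other half inactive for a long time. Nardi, Zocca and Borst [12] analysed this time for equal rates, and den Hollander, Nardi and Taati [10] for unequal rates. Borst, den Hollander, Nardi and Taati [7] treated rates that vary in time. They showed that the crossover is exponential, with an intensity obtained by freezing the current rates. Queue-dependent rates are studied in [5, 6].

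**Large networks.** In all these papers the graph is fixed while the rates diverge. The first critical droplet then converts the whole network in negligible time. In a large network this is no longer so: droplets appear in many places, and a node waits until one of them reaches it. The waiting time then depends on the speed of growth as well as on the nucleation barrier. We solve this problem for grids, which [7] singles out as the principal test case.

**Nucleation and growth.** The closest results concern the low-temperature Ising model. Dehghanpour and Schonmann [9] in $d=2$, and Cerf and Manzo [8] in all dimensions for small fields, found the infinite-volume relaxation time on the exponential scale. The form of our exponent, the induction on dimension, the use of space-time clusters and the comparison with an infection process all come from these papers.

For the hard-core model the geometry is different. Droplets are cross-polytopes, and their facets carry the hard-core model on another graph, whose droplets are simplices. We therefore run the induction over flags of faces. A merging argument in the spirit of Aizenman and Lebowitz [1], together with the censoring inequality of Peres and Winkler [14], reduces the error from $z^{o(1)}$ to a power of $\log z$.

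### 1.2 Mathematical formulation of the problem

**The model.** Let $d\ge2$, and let the graph be the torus $\mathbb Z_L^d$ with $L$ even, or $\mathbb Z^d$ if $L=\infty$. Write $U$ and $V$ for the even and the odd nodes. An active node switches off at rate $1$. An inactive node without active neighbours switches on at rate $\lambda_U$ in $U$ and at rate $\lambda_V$ in $V$. At time $0$ exactly the nodes of $U$ are active.

Let $X(t)$ be the set of nodes whose activity differs from that at time $0$. It consists of the inactive nodes of $U$, called *vacancies*, and the active nodes of $V$. A *state* is a set of nodes that contains all neighbours of each of its $V$-nodes. States are closed under unions and intersections.

Every node has a *plus clock* and a *minus clock*. These are Poisson processes with rates $1$ and $\lambda_U$ in $U$, and with rates $\lambda_V$ and $1$ in $V$. At a ring the node joins, respectively leaves, $X(t)$, provided the result is a state.

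Unless stated otherwise, the rates are constant in time and
$$\lambda_U\asymp z,\qquad \lambda_V\asymp z^{1+\alpha},\qquad z\to\infty .$$
Fix $r_*\ge 3d+2d/\alpha$. The *crossover time* $T$ is the first time at which all nodes of $V$ within distance $r_*$ of the origin are active.

**Notation.** Distances are graph distances, and $\ell:=\lceil\log z\rceil$. The constants $c,C>0$ do not depend on $z$ or $L$. An event holds *w.h.p.* if its probability tends to $1$. It holds *w.o.p.* (with overwhelming probability) if its complement has probability $O(z^{-p})$ for every $p$.

**Monotonicity.** Let $\Pi$ be a state and $Q$ a set of nodes. In the *dynamics in $Q$ with $\Pi$ frozen*, the nodes of $\Pi$ are always present and the other nodes outside $Q$ are always absent. Nodes outside $\Pi$ are *free*. With common clocks, the process increases with $Q$, with $\Pi$ and with the initial state. By thinning, it increases with $\lambda_V$ and decreases with $\lambda_U$, even when the rates depend on the node and on the past.

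**Facts about finite networks.** Define the energy
$$H(\eta):=|\eta\cap U|-(1+\alpha)|\eta\cap V|.$$
It satisfies
$$H(\eta\cup\eta')+H(\eta\cap\eta')=H(\eta)+H(\eta').\tag{1.1}$$
The *height* of a transition $\eta\to\eta'$ is $\min\{H(\eta),H(\eta')\}$, and its rate is of order $z^{H(\eta)-\text{height}}$. On a bounded set of nodes the dynamics is reversible, with weights of order $z^{-H}$. We use the following facts, in which $C$ may depend on the number of nodes.

- **(F1)** If the initial (sub-)probability law is at most $\theta z^{-H}$, then the law at every later time is at most $C\theta z^{-H}$.
- **(F2)** Let $\Phi(\eta,\mathcal Z)$ be the minimum, over paths from $\eta$ to a set $\mathcal Z$, of the largest height on the path. From any start, the mean time spent in $\eta$ before hitting $\mathcal Z$ is at most $Cz^{\Phi(\eta,\mathcal Z)-H(\eta)}$. Indeed, it is at most the weight of $\eta$ times the effective resistance between $\eta$ and $\mathcal Z$.
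- **(F3)** Started from the largest state, the process is in that state at any given time with at least its equilibrium probability. Hence, if that state is hit in mean time at most $t/2$, it is occupied at time $t$ with at least half its equilibrium probability. The same holds for the smallest state.
- **(F4)** (Censoring [14, Section 2].) Suppose that the initial law has a decreasing density with respect to equilibrium. Then switching off prescribed nodes during prescribed time intervals makes the law at every time stochastically smaller.

### 1.3 Choices of the activation rates and main theorems

**Energy barriers.** Let $S:=\{\pm e_1,\dots,\pm e_d\}$. For $0\le k<d$, a *$k$-face* is a set of $k+1$ elements of $S$, no two of them opposite. The only $d$-face is $S$. The *facets* of a $k$-face are the $(k-1)$-faces it contains. For a $k$-face $F$, put
$$h_k(m):=m-(1+\alpha)\max\{|A|:A\subset V,\ |A+F|\le m\},$$
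$$\Gamma_k:=\max_{m\ge0}h_k(m),\qquad \kappa_k:=\frac{\Gamma_0+\dots+\Gamma_k}{k+1}.$$
The functions $h_k$ increase with $k$, and $\Gamma_0=0$, $\Gamma_1=1$. Proposition 2.1 identifies the optimal sets $A$. Note that
$$\Gamma_k=\kappa_k+k(\kappa_k-\kappa_{k-1}),\qquad \kappa_k>\kappa_{k-1}.\tag{1.2}$$

**Main theorem.**

**Theorem 1.1 (Crossover time in large networks).** *There are constants $\alpha_d>0$, with $\alpha_2=\infty$, for which the following holds. Let $\alpha\in(0,\alpha_d)$ be irrational, let $L=L(z)\le\infty$ tend to infinity, and put*
$$\mathcal T:=\max\{z^{\Gamma_d}L^{-d},z^{\kappa_d}\},\qquad t^\pm:=\mathcal T\ell^{\pm6d}.$$
*Then $t^-<T\le t^+$ w.h.p. Moreover, for every node $x$,*
$$\sup_{t\le t^-}\mathbb P(x\in X(t))\to0,\qquad \inf_{t\ge t^+}\mathbb P(x\in X(t))\to1 .$$
*For rational $\alpha\in(0,\alpha_d)$ the same holds with $t^\pm:=\mathcal Tz^{\pm\varepsilon}$, for every $\varepsilon>0$.*

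**Time-varying rates.** As in [7], let $\beta_V>\beta_U>0$ and
$$\lambda_U(t)=\big([c_U\lambda-\mu_Ut]^+\big)^{\beta_U},\qquad \lambda_V(t)=(c_V\lambda+\mu_Vt)^{\beta_V}.\tag{1.3}$$
The backlog in $U$ runs out at time $t_e:=c_U\lambda/\mu_U$.

In the *queue-based model*, a node instead activates at a rate equal to its own queue length raised to the power $\beta_U$ or $\beta_V$. The initial queue lengths are of order $\lambda$. Arrivals, and services during activity, occur at fixed Poisson rates.

**Corollary 1.2 (Time-varying and queue-based rates).** *Let $\alpha:=\beta_V/\beta_U-1<\alpha_d$. Suppose that $L\to\infty$ and $\log L/\log\lambda\to\xi\in[0,\infty]$, and put $\chi:=\max\{\beta_U\Gamma_d-d\xi,\ \beta_U\kappa_d\}$. Under (1.3), as $\lambda\to\infty$:*

1. *If $\chi<1$, then $\log T/\log\lambda\to\chi$ in probability. For $\xi<\infty$ this also holds in the queue-based model.*
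2. *If $\chi>1$, then $T/t_e\to1$ in probability.*

In the second case one may ask how much backlog is left at the crossover. Take $L=\infty$. At time $t_e-\lambda^\theta$ the rates correspond to
$$z=\lambda^{\beta_U\theta},\qquad \alpha(\theta)=\frac{\beta_V}{\beta_U\theta}-1 .$$
If they were frozen, the crossover would take time $\lambda^{\beta_U\theta\kappa_d(\alpha(\theta))+o(1)}$. This exceeds the remaining time when $\theta>\theta_0$, where $\beta_U\kappa_d(\alpha(\theta_0))=1$. Freezing therefore predicts $t_e-T=\lambda^{\theta_0+o(1)}$. This prediction is false.

**Theorem 1.3 (Failure of the frozen-rate approximation).** *Let $d=2$, $L=\infty$, $\beta_U<3/4$ and $\chi>1$. Then $\theta_0\in(0,1)$ is well defined, and there is a $\delta>0$ such that $t_e-T\ge\lambda^{\theta_0+\delta}$ w.h.p.*

The reason is that an old droplet advances quickly by absorbing younger ones. For constant rates in a simplified growth model, such coalescence produces only logarithmic corrections [3].

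**Example 1.4 (Planar grid).** For $d=2$ we have $\Gamma_2=2j+1-\alpha j(j-1)$ with $j=\lceil1/\alpha\rceil$, and $\kappa_2=(\Gamma_2+1)/3$. For $\alpha\ge1$ the crossover exponent drops from $3$ on a fixed torus to $4/3$ on $\mathbb Z^2$. The critical value of $\beta_U$ rises from $1/3$ to $3/4$.

**Example 1.5 (Small imbalance).** By (2.2) below, as $\alpha\downarrow0$,
$$\Gamma_d\sim\frac1{d!}\Big(\frac{2(d-1)}\alpha\Big)^{d-1},\qquad \kappa_d\sim\frac{\Gamma_d}{d+1}.$$

We do not determine the power of $\log z$ in Theorem 1.1, the exponent for large $\alpha$ in $d\ge3$, or the true exponent in Theorem 1.3.

**Outline of remainder.** Section 2 solves the isoperimetric problems. Sections 3 and 4 develop the lower and the upper bound. Section 5 proves the main theorems. In Sections 2–4, $\alpha$ is irrational.

## 2 The isoperimetric problems

In Section 2.1 we find nested optimal sets. In Section 2.2 we extract the properties of $h_k$ that are needed later.

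### 2.1 Optimal droplets

For a $k$-face $F$, the *$F$-model* is the dynamics on the graph in which $y\in V$ is joined only to $y+F$. Write $rF$ for the $r$-fold sum $F+\dots+F$. An *$F$-cell*, or *$k$-cell*, of size $r$ is a translate of $rF$ contained in $V$. It is a simplex if $k<d$, and a ball intersected with $V$ if $k=d$.

Its cardinality $a_k(r)$ is a polynomial of degree $k$. The leading coefficient is $\omega_k=1/k!$ for $k<d$, and $\omega_d=2^{d-1}/d!$. A cell is the union of its sub-cells of any given smaller size.

We use two classical results.

- *Macaulay's theorem* [11]. Among sets of $n$ monomials of a given degree, the lexicographic initial segment has the fewest multiples of the next degree.
- *The grid theorem* of Moghadam and of Bollobás and Leader [4] (see [13, Section 2] for this form). In a product of paths of non-decreasing lengths, initial segments of the simplicial order have the smallest closed neighbourhoods. This order sorts points by coordinate sum. In a tie, the point with the larger entry in the first differing coordinate comes first.

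**Proposition 2.1 (Nested solutions).** *For every $k$-face $F$ with $k\ge1$ there are sets $A_1\subset A_2\subset\dots\subset V$ such that $A_n$ minimises $|A+F|$ among the $n$-element subsets of $V$, and $A_{a_k(r)}$ is a cell of size $r$.*

*Proof.* Let $k<d$. The parts of $A$ in different $k$-planes parallel to $F$ have disjoint sums with $F$. They may be translated far apart within a single plane. After a further translation, $A$ is a set of monomials of large degree in $k+1$ variables, and $A+F$ is the set of their multiples of the next degree. Macaulay's theorem applies, and the first $a_k(r)$ monomials form a cell.

Let $k=d$. Cut a set into parallel fibres, with $n_y$ points in fibre $y$. Its neighbourhood meets fibre $y$ in the union of the neighbourhood within that fibre and the copies of the adjacent sections. So the neighbourhood has size at least
$$\sum_y\max\Big\{n_y+j\mathbf 1_{n_y>0},\ \max_{y'\sim y}n_{y'}\Big\}$$
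in the following cases, with equality when all sections are initial segments.

- $j=1$: the fibre is a parity class of $\mathbb Z$, ordered by distance from $1/4$, with open neighbourhoods; or it is $\mathbb N_0$ with closed neighbourhoods.
- $j=2$: neighbourhoods are closed, and the fibre is $\mathbb Z$, ordered $0,1,-1,\dots$; or it is the ladder $\{0,1\}\times\mathbb N_0$ in simplicial order. (This exchange is borrowed from [2].)

We may thus exchange a fibre for its partner, replacing all sections by initial segments, without enlarging the neighbourhood. This leads from $V$ to $\mathbb N_0\times\mathbb Z^{d-1}$, and then to $\{0,1\}^{d-1}\times\mathbb N_0^d$, where the grid theorem applies.

All sections of a simplicial initial segment are initial segments. Hence these optimal sets can be carried back with equality at each step, and they remain nested. The points with coordinate sum at most $r$ become the set that has, on each line $y\in\mathbb Z^{d-1}$, the $(r+1-|y|)^+$ nodes of $V$ nearest to $1/4$. This is a cell centred at $0$ or $e_1$. ∎

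### 2.2 The energy profile

The function $g(n):=|A_n+F|$ is strictly increasing, because the lexicographically largest point of a set has a private neighbour. So we can build the sets $A_n\cup(A_n+F)$ one vacancy at a time. This gives states $\varnothing=\gamma_0\subset\gamma_1\subset\cdots$ of the $F$-model, where each step adds one vacancy and then at most one $V$-node. For all states $\eta$ of the $F$-model,
$$H(\gamma_m)=h_k(m),\qquad H(\eta)\ge h_k(|\eta\cap U|).\tag{2.1}$$
Placing two sets far apart shows that $h_k$ is subadditive.

Let $m_k$ be the maximiser of $h_k$, which is unique because $\alpha$ is irrational. Put $r_0:=\lceil2d/\alpha\rceil+d$.

**Lemma 2.2 (Shape of the profile).** *There are constants $\alpha_d>0$, with $\alpha_2=\infty$, such that for $\alpha<\alpha_d$ and $1\le k\le d$:*

*(a) $h_k(m)>\Gamma_j$ whenever $j<k$ and $m_j<m\le m_k$. In particular, $h_k>0$ on $[1,m_k]$.*

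*(b) There is an $\hat m_k\le m_k$ such that $D_k:=\Gamma_k-h_k(\hat m_k)$ lies in $[\Gamma_{k-1},\kappa_k]$, and $h_k(m)-h_k(m')\le D_k$ whenever $m\le m'\le\hat m_k$ or $\hat m_k\le m'\le m\le a_k(r_0+1)$.*

*Proof.* Since $h_k$ increases with $k$, it suffices to prove (a) for $j=k-1$.

*Case $k=1$.* Here $h_1(m)=1-\alpha(m-1)$ for $m\ge1$, and we take $\hat m_1=m_1=1$.

*Case $k=d=2$.* Here $g(n)=n+1+\lceil2\sqrt n\rceil$, as in [10]. Thus $h_2(m)=m$ for $m\le3$. After that, $h_2$ descends in steps of $\alpha$, in runs of lengths $1,1,2,2,3,3,\dots$, separated by single ascents of size $1$. Successive peaks differ by $1-\alpha\lceil i/2\rceil$, so they first increase and then decrease. Each valley lies $1$ below the next peak. This gives (a), and (b) with $\hat m_2=m_2-1$ and $D_2=1$. It also gives the formula in Example 1.4.

*Case $k\ge2$, $\alpha$ small.* Let $a_k(r)\le m<a_k(r+1)$. Since $g(n)-n$ is non-decreasing and $g(a_k(r))=a_k(r+1)$,
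$$h_k(m)=\phi(r)+O\big((1+r)^{k-2}+\alpha r^{k-1}\big),\qquad \phi(r):=\omega_k(kr^{k-1}-\alpha r^k).\tag{2.2}$$
The function $\phi$ is unimodal with maximum at $(k-1)/\alpha$. Hence $\Gamma_k\asymp\alpha^{-(k-1)}$ and $m_k\asymp\alpha^{-k}$. Moreover, $h_k(m)\ge cr^{k-1}$ for $m\le m_k$, once $r$ exceeds a constant.

If $k\ge3$ and $m_{k-1}<m\le m_k$, then $r\ge c\alpha^{-(k-1)/k}$, so that
$$h_k(m)\ge c\alpha^{-(k-2)-1/k}>\Gamma_{k-1}.$$
If $k=2$, only bounded $m\ge2$ remain to be checked, and there $h_2(m)\ge2-\alpha m>1$. This proves (a).

For (b), choose $E=O(\alpha^{-(k-2)})$ larger than $\Gamma_{k-1}$ and than the error in (2.2) for $r\le r_0+1$. By unimodality, $h_k(m)-h_k(m')\le2E$ whenever $m'$ lies between $m$ and $m_k$. Let $\hat m_k$ be the largest $m\le m_k$ with $h_k(m)\le\Gamma_k-2E$. Then $2E\le D_k\le2E+1\le\kappa_k$, and $h_k\ge\Gamma_k-D_k$ on $[\hat m_k,m_k]$. These two bounds cover all the pairs in (b). ∎

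## 3 The lower bound

Section 3.1 shows that small droplets stay where they are. Section 3.2 bounds the rate of nucleation next to frozen half-spaces. Section 3.3 combines these estimates by induction over faces.

### 3.1 Small droplets do not travel

Given a trajectory $Y$ and a time interval $I$, consider the points $(x,t)$ with $t\in I$ and $x\in Y(t)$ free. Connect adjacent nodes at equal times, and connect a node to itself along any interval during which it is present. The components are the *clusters over $I$*. The diameter of a cluster is that of the set of nodes it visits.

We need the following observation.

**(L)** Suppose that $Y(t)\subset J$ for all $t$ in some set of times, and that clusters over intervals avoiding these times have diameter at most $K'$. Then all clusters have diameter at most $(|J|+1)(2K'+3)$.

Indeed, a cluster of diameter above $K'$ lies within distance $K'+1$ of $J$, and the nodes it visits form a connected set.

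The next lemma adapts the argument with cycle compounds in [8].

**Lemma 3.1 (Localisation).** *For all $m$ and $p$ there is a $K_0$ with the following property. Consider the dynamics in any fixed finite set $Q$, from any initial state, with a frozen set such that every free $V$-node has a free neighbour. Stop it at time $z^p$, or just before it has more than $m$ free vacancies. With probability $1-O(z^{-p})$, all clusters have diameter at most $K_0$.*

*Proof.* We record only free nodes. The energies of states with at most $m+1$ vacancies lie in a finite set $\mathcal E$ that does not depend on $Q$. Fix $E\in\mathcal E$. Let $\mathcal Z_E$ consist of the states with $H<E$ or with more than $m$ vacancies. Write $\Phi(\eta):=\Phi(\eta,\mathcal Z_E)\in\mathcal E\cup\{\infty\}$, with $\Phi=-\infty$ on $\mathcal Z_E$.

Call a jump from $\eta\notin\mathcal Z_E$ *regular* if its height is at most $\Phi(\eta)$. Regular jumps do not increase $\Phi$. By (F2), the probability of an irregular jump before hitting $\mathcal Z_E$ is at most $Cz^{-c}$, where $c$ is the smallest gap in $\mathcal E$.

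The expected total number of jumps is polynomial in $z$. So there is an $n$, independent of $Q$, such that with probability $1-O(z^{-p})$ every interval spent outside $\mathcal Z_E$ contains fewer than $n$ irregular jumps.

*Claim.* Let $\eta_0,\dots,\eta_i$ be a path of regular jumps outside $\mathcal Z_E$ on which $\Phi$ has a constant value $E'$. If $H(\eta_0)=H(\eta_i)=E$, then $\eta_i=\eta_0$.

We show by induction on $j$ that $\Phi\ge E'$ at both $\eta_j\cap\eta_0$ and $\eta_j\cup\eta_0$. In particular, both have energy at least $E$.

Suppose that the next jump changes a node of $\eta_0$. Then the union does not move. By (1.1), the intersection makes a jump whose height is lower by $H(\eta_j\cup\eta_0)-E\ge0$.

- If this number is positive, the height is below $E'$, and so $\Phi\ge E'$ persists.
- If it is zero, then $\eta_j\subset\eta_0$, because $\alpha$ is irrational. The new intersection is then $\eta_{j+1}$ itself.

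For a node outside $\eta_0$, exchange the roles of union and intersection. At $j=i$ the two energies sum to $2E$. So both equal $E$, and irrationality proves the claim.

Consequently, an interval spent outside $\mathcal Z_E$ visits at most $n(|\mathcal E|+1)$ states of energy $E$. Their union $J$ has bounded size, and between these visits the energy exceeds $E$. Now apply (L) and downward induction on $E$. The smallest $E\in\mathcal E$ gives the lemma. ∎

### 3.2 Nucleation next to frozen half-spaces

We work in $\mathbb Z^d$. For a face $F\ne S$ and an integer $c$, write $\langle F,x\rangle:=\sum_{s\in F}s\cdot x$ and define the state
$$\Pi(F,c):=\{y\in V:\langle F,y\rangle\le c\}\cup\{x\in U:\langle F,x\rangle\le c+1\}.$$

A *$k$-frame* consists of faces $S=F_d\supset\dots\supset F_k$, where $F_j$ is a $j$-face, together with integers $c_{d-1},\dots,c_k$ and times $0=t_d\le\dots\le t_k$. For $k\le j<d$, the set $\Pi(F_j,c_j)$ is frozen from time $t_j$ onwards. *Phase $j$* is the interval $[t_j,t_{j-1})$, with $t_{k-1}=\infty$.

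In phase $j$, if $y\in V$ is free, then so is all of $y+F_j$. Hence the free part $\eta$ of any state satisfies
$$H(\eta)\ge h_j(|\eta\cap U|).\tag{3.1}$$

Fix a large integer $K$, and call a cluster *large* if its diameter is at least $K$. Let $X^x$ be the free part of the dynamics in the ball $Q_x$ of radius $2K$ around $x$, started from $\varnothing$. Let $\zeta_x$ be the first time at which $X^x$ has produced a large cluster, or has more than $m_j$ vacancies while in phase $j$.

**Lemma 3.2 (Nucleation rate).** *For $K$ large enough, uniformly in $x$, in $k$-frames with $t_k\le dz^{\Gamma_d}$ and in $\tau\in[\ell^{-6d},z^{\Gamma_d}]$,*
$$\mathbb P(t_k\le\zeta_x\le t_k+\tau)\le C\tau z^{-\Gamma_k},\qquad \sup_t\mathbb P(\zeta_x>t,\ X^x(t)\ne\varnothing)\le Cz^{-c}.$$

*Proof.* We first show that $\mathbb P(\zeta_x>t,\ X^x(t)=\eta)\le Cz^{-H(\eta)}$. Within a phase this bound is preserved by (F1). At the end of phase $j$, the part of $\eta$ that becomes frozen is itself a state of that phase with at most $m_j$ vacancies. Its energy is non-negative, by (3.1) and Lemma 2.2(a). So the bound survives the switch. The second assertion follows from Lemma 2.2(a).

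There are three ways in which $\zeta_x$ can fall in $[t_k,t_k+\tau]$.

- More than $m_k$ vacancies are inherited at time $t_k$. By Lemma 2.2(a), this has probability at most $Cz^{-\Gamma_k-c}$.
- A vacancy is added to a state with $m_k$ vacancies. Such states have energy at least $\Gamma_k$, and vacancies appear at bounded rate. So this has probability at most $C\tau z^{-\Gamma_k}$.
- A large cluster appears first. Apply Lemma 3.1 in each phase, with $p=\Gamma_d+1$, and then (L) at the switching times. Since $K_0$ does not depend on $Q_x$, we can choose $K$ so that this has probability $O(z^{-p})$. ∎

**Histories.** A *history* for a frame is a right-continuous, piecewise constant trajectory $Y$ of finite sets of free nodes, starting from $\varnothing$, such that:

1. $Y(t)$ contains all free neighbours of its $V$-nodes.
2. A node enters only at a ring of its plus clock.
3. At a ring of its minus clock a node is absent, unless it is a vacancy with a neighbour in $Y$.

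The dynamics on a finite set is a history, and so is every cluster of a history. If the frame is extended by a further half-space, deleting the newly frozen points gives a history for the extended frame. By induction over the rings, a history that stays in $Q_x$ is contained in $X^x$.

Only one node enters at a time. Hence a cluster over $[0,t]$ of diameter at least $R\in\mathbb N$ contains a cluster over some $[0,s]$ with diameter in $[R,2R]$. Taking $R=K$, we obtain:

**(N)** A large cluster over $[0,t]$ visits a node $x$ such that $X^x$ has produced a large cluster by time $t$.

### 3.3 Induction over faces

Put
$$n:=\ell^2,\quad w:=10K(n+1),\quad \tau_k:=z^{\kappa_k}\ell^{-6d},\quad R_0:=\ell^5,\quad R_k:=\lceil\ell^5\tau_k/\tau_{k-1}\rceil .$$
For a $k$-frame, define the slab
$$\Sigma:=\{x:\ |x|\le2R_d,\ \ |\langle F_j,x\rangle-c_j|\le2w\text{ for }k\le j<d\}.$$
A ball $B$ of radius $2R_k$ contains at most $CR_k^kw^{d-k}$ nodes of $\Sigma$. By Lemma 3.2 and (1.2),
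$$\sum_{x\in\Sigma\cap B}\mathbb P(t_k\le\zeta_x\le t_k+\tau_k)\le C\ell^{-d}\le\tfrac12.\tag{3.2}$$

**Proposition 3.3 (Size of clusters).** *Uniformly over $k$-frames with $t_k\le(d-k)\tau_d$, the following holds w.o.p. Every connected history over $[0,t]$, with $t\le t_k+\tau_k$, that visits only nodes $x\in\Sigma$ with $\zeta_x\ge t_k$ has diameter less than $R_k$.*

*Proof.* For $k=0$ the slab has diameter $O(w)<R_0$. Let $k\ge1$ and assume the result for $k-1$. Call $x$ *calm* if $\zeta_x>t_k+\tau_k$. Divide $[t_k,t_k+\tau_k]$ into slices of length at most $\tau_{k-1}$, the $q$-th of which starts at $t_k+q\tau_{k-1}$.

*Step 1: fronts move slowly through calm nodes.* Let $F$ be a facet of $F_k$, let $c$ be an integer, and let $t'$ be the start of a slice. We claim that w.o.p. there is no large connected history $Y$ in $\Sigma$, ending in this slice, such that:

(i) the maximum of $\langle F,\cdot\rangle$ on $Y$ lies in $(c+w,c+2w]$;

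(ii) all visited nodes with $\langle F,x\rangle>c$ are calm;

(iii) all large clusters of $Y$ over $[0,t')$ lie in $\{\langle F,\cdot\rangle\le c\}$.

Suppose that such a $Y$ exists, and let $(y,s)$ be a point attaining the maximum in (i). For $1\le i\le n$, extend the frame by freezing $\Pi(F,c^i)$ at time $t'$, where $c^i:=c+10Ki$. Let $Y^i$ be the cluster of $(y,s)$ after the frozen points have been deleted.

The cluster $Y^i$ is large, because it either equals $Y$ or reaches the level $c^i+2$. Each of its points before time $t'$ belongs to a cluster of $Y$ over $[0,t')$ that reaches beyond the level $c^i$. By (iii), that cluster is not large. Hence $Y^i$ lies in $\{\langle F,\cdot\rangle>c^i-K\}$.

Thus $Y^i$ lies in the slab of the extended frame. It visits only calm nodes, and the two frames agree before $t'$. So the induction hypothesis applies, and $Y^i$ has diameter less than $R_{k-1}$.

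By (N), $Y^i$ visits a node $x_i$ whose local process in the extended frame produces a large cluster. In the original frame it does not, since $x_i$ is calm. Therefore $Q_{x_i}$ meets or borders the new half-space. In summary,
$$|x_i-y|\le R_{k-1},\qquad c^i-K<\langle F,x_i\rangle\le c^i+3K,$$
and in the extended frame $t'\le\zeta_{x_i}\le t'+\tau_{k-1}$.

For fixed $y$, these $n$ events depend on disjoint sets of clocks. Each has probability at most $1/2$, by (3.2). A union bound over the polynomially many choices of $y,F,c,t'$ proves the claim for all of them at once.

*Step 2: grouping the nuclei.* Suppose that a history $Y$ as in the proposition has diameter at least $R_k$. Passing to a cluster, we may assume that its diameter is at most $2R_k$.

Choose a maximal set of visited non-calm nodes with mutual distances above $4K$. Local processes at such distances are independent. So by (3.2), w.o.p. every such set has at most $n$ elements.

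For $D\subset\Sigma$, with $F$ ranging over the facets of $F_k$, put
$$b_F(D):=\max_{x\in D}\langle F,x\rangle,\qquad [D]_a:=\{x\in\Sigma:\langle F,x\rangle\le b_F(D)+a\text{ for all }F\},$$
$$\sigma(D):=\sum_Fb_F(D)-\min_{x\in\Sigma}\sum_F\langle F,x\rangle .$$
The sum $\sum_F\langle F,x\rangle$ equals $k\langle F_k,x\rangle$ if $k<d$, and $0$ if $k=d$. So singletons have $\sigma\le Cw$.

On $[D]_a$, each $\langle F,\cdot\rangle$ varies by at most $\sigma(D)+2^da$. Together with the functionals that define $\Sigma$, these functionals span the dual of $\mathbb R^d$. Hence
$$\operatorname{diam}[D]_a\le C(\sigma(D)+a+w).$$
If $x\in[D]_a\cap[D']_a$, then $b_F(D\cup D')\le b_F(D)+b_F(D')+a-\langle F,x\rangle$, and so
$$\sigma(D\cup D')\le\sigma(D)+\sigma(D')+2^da .$$

Put $r:=w(\tau_k/\tau_{k-1}+2)$. Start with the chosen nodes as singleton classes, and merge two classes whenever their sets $[\,\cdot\,]_{2r}$ meet. We end with classes $D_1,D_2,\dots$ whose sets $[D_i]_{2r}$ are disjoint and have diameter at most $Cnr<R_k$. Every visited non-calm node lies in some $[D_i]_{4K}$.

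*Step 3: confinement.* We show that, for $t$ in the $q$-th slice, every large cluster of $Y$ over $[0,t]$ lies in some $[D_i]_{(q+2)w}$. This contradicts $\operatorname{diam}Y\ge R_k$.

By (N) there are no large clusters before $t_k$. Consider the first failure, by a cluster $Y'$. It consists of a node that has just entered, together with earlier clusters adjacent to that node.

If none of these is large, then $Y'$ has diameter at most $2K$ and visits a non-calm node. It then lies in some $[D_i]_{6K}$, which is no failure.

Otherwise the large ones all lie in the same $[D_i]_{(q+2)w}$, and
$$Y'\subset[D_i]_{(q+2)w+K+1}\subset[D_i]_{2r}.$$
By disjointness, the non-calm nodes of $Y'$ lie in $[D_i]_{4K}$, and its large clusters before the current slice lie in $[D_i]_{(q+1)w}$. Take a facet $F$ for which the bound fails, and put $c:=b_F(D_i)+(q+1)w$. Then $Y'$ satisfies (i)–(iii), which contradicts Step 1. ∎

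## 4 The upper bound

Section 4.1 describes how cells are built in layers. Section 4.2 estimates the probability of creating a seed. Section 4.3 turns these estimates into an irreversible growth process.

### 4.1 Geometry of cells

Fix a large integer $M$. In the $F$-model, write $\bar A:=A\cup(A+F)$. Call a finite set $A\subset V$ *stable* if, for every non-empty $Z\subset A$,
$$|(A+F)\setminus((A\setminus Z)+F)|<(1+\alpha)|Z|.$$
Then $\bar A$ is the unique ground state of the dynamics in $\bar A$, and its equilibrium probability tends to $1$.

Call $A$ *solid* if it is stable and every non-empty $Z\subset A$ with $|Z|\le M$ contains a node with at most one neighbour outside $(A\setminus Z)+F$.

For $F'\subset F$, an $F'$-cell $\Delta$ *rests on* $B\subset V$ if $\Delta+(F\setminus F')\subset B+F$. In that case, with $\bar B$ frozen, the dynamics in $\overline{B\cup\Delta}$ dominates the $F'$-model on $\Delta\cup(\Delta+F')$.

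**Lemma 4.1 (Solid sets).** *Cells of size $r\ge2d/\alpha$ are stable. They are solid if also $r\ge(d+2)M$. If $B$ is solid in the $F$-model, and $\Delta$ rests on $B$ and is solid in the $F'$-model, then $B\cup\Delta$ is solid. Unions of solid sets are solid.*

*Proof.* Translate the cell to $rF$. Let each $x\in(r+1)F$ send mass $y_s(x)/(r+1)$ to $x-s$, for $s\in F$, where
$$y_s(x):=s\cdot x\quad(k<d),\qquad y_s(x):=(s\cdot x)^++\frac{r+1-|x|}{2d}\quad(k=d).$$
Each $x$ sends total mass $1$, all of it into $rF$. Each node of $rF$ receives at most $1+2d/(r+1)<1+\alpha$. For $k=d$ this uses $\sum_s|y+s|\ge2d|y|$. A node all of whose neighbours in the cell lie in $Z$ sends its whole mass to $Z$, and stability follows.

Given $y\in Z$, choose $s_0\in F$ maximising $s_0\cdot y$. Then $y+j(F-s_0)\subset rF$ for all $j\le M$. Indeed, either $s_0\cdot y\ge M$, or $k=d$ and $|y|<dM$.

Suppose that every node of $Z$ has two neighbours outside $(rF\setminus Z)+F$. One of these neighbours of $y$ is $y+s$ with $s\ne s_0$, and so $y+s-s_0\in Z$. Iterating, we find $M+1$ distinct nodes of $Z$. This proves solidity.

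Now let $Z\subset B\cup\Delta$. A neighbour that is lost when $Z$ is removed is either lost by $B$ when $Z\cap B$ is removed, or lost by $\Delta$ in the $F'$-model when $Z\setminus B$ is removed. This gives stability. For solidity, use $B$ if $Z$ meets $B$, and use $\Delta$ otherwise. The same argument with $F'=F$ handles unions. ∎

**Lemma 4.2 (Layers).** *For $1\le k<d$, a $k$-cell of size $r+1$ is obtained from any sub-cell of size $r$ by adding a $(k-1)$-cell of size $r+1$ that rests on it. For $r\ge d$, a $d$-cell of size $r+2$ is obtained from the concentric cell of size $r$ by adding $2^d$ cells of dimension $d-1$ and sizes in $[r+2-d,r+2]$, each resting on what precedes it.*

*Proof.* For $k<d$ and $s\in F$, we have $(r+1)F=(s+rF)\cup(r+1)(F\setminus\{s\})$. The second set, shifted by $s$, lies in $(s+rF)+F$.

For $k=d$, partition $\{|x|=r+2\}$ according to $P:=\{i:x_i\ge1\}$. Each part is a cell of size $r+2-|P|$ for the face $\{e_i:i\in P\}\cup\{-e_i:i\notin P\}$. Add the parts in order of decreasing $|P|$.

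A neighbour of $x$ in a direction outside this face either has norm $r+1$, or equals $x+e_i$ with $x_i=0$. In the first case it is adjacent to the smaller cell. In the second case choose $s\in S$ with $s\cdot x\ge2$. Then $x+e_i-s$ lies in an earlier part. ∎

### 4.2 Creating a seed

Fix $b\ge\max\{r_0,(d+2)M\}$ with $b+d\equiv r_0\pmod2$. A *$k$-seed* is a $k$-cell of size $b$ if $k<d$, and of size $b+d$ if $k=d$. A subset of $V$ is *full* if all its nodes are active. Put $D_0:=0$.

**Lemma 4.3 (Creation of a seed).** *Let $\Delta$ be a $k$-seed with face $F$. The $F$-model in $\bar\Delta$, started from $\varnothing$, makes $\Delta$ full at time $Cz^{D_k}$ with probability at least $cz^{D_k-\Gamma_k}$.*

*Proof.* The case $k=0$ is immediate. For $k\ge1$, place $\gamma_{a_k(r_0+1)}$ so that its $V$-nodes form a sub-cell $\Delta_0$ of $\Delta$, concentric if $k=d$. By stability this state has negative energy. So it contains $\gamma:=\gamma_{\hat m_k}$, by Lemma 2.2(a).

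By (F4), we may update first only $\gamma$, then only $\bar\Delta_0\setminus\gamma$, and then the layers of Lemma 4.2 one at a time.

*First stage.* From any $\eta\subset\gamma$, follow the states $\eta\cap\gamma_m$ down to $\varnothing$. By (1.1), (2.1) and Lemma 2.2(b),
$$H(\eta\cap\gamma_m)=H(\eta)+h_k(m)-H(\eta\cup\gamma_m)\le H(\eta)+D_k .$$
The heights on this path obey the same bound. So $\varnothing$ is hit in mean time $O(z^{D_k})$, by (F2). By Lemma 2.2(a), it is the ground state in $\gamma$.

By (F3), the process goes from $\gamma$ to $\varnothing$ in time $Cz^{D_k}$ with probability at least $c$. By reversibility, it goes from $\varnothing$ to $\gamma$ in the same time with probability at least $cz^{-H(\gamma)}=cz^{D_k-\Gamma_k}$.

*Second stage.* From any $\eta\supset\gamma$, follow the states $\eta\cup\gamma_m$ up to $\bar\Delta_0$. Now
$$H(\eta\cup\gamma_m)=H(\eta)+h_k(m)-H(\eta\cap\gamma_m)\le H(\eta)+D_k .$$
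Since $\Delta_0$ is stable, this stage succeeds in time $Cz^{D_k}$ with probability at least $c$.

*Third stage.* Each layer is a stable $(k-1)$-cell. By subadditivity, $h_{k-1}(m)-h_{k-1}(m')\le\Gamma_{k-1}$ for $m'\le m$. So the argument of the second stage fills the layer in time $Cz^{\Gamma_{k-1}}\le Cz^{D_k}$, with probability at least $c$. The number of layers is bounded. ∎

### 4.3 Growth

We return to the full model. We work up to time $z^p$ in a ball of radius at most $\min\{z^p,2L/5\}$, where $p$ is any fixed number. Choose $M$ with $\alpha(M-1)>(d+1)p$.

**Blocks.** Let $1\le j\le2^d+d+1$. A *block of rank $j$* is a set $\Delta\cup B$, where $\Delta$ is a seed that rests on $B$, and $B$ is a union of blocks of lower rank, each within distance $2$ of $\Delta$. Thus the blocks of rank $1$ are the $d$-seeds. Blocks have bounded diameter, and they are solid by Lemma 4.1.

A node is *$j$-secured* once it belongs to a block of rank at most $j$ that has been full at some time. It is *secured* if it is $j$-secured for some $j$.

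**Lemma 4.4 (Local rules).** *W.h.p., no block that has been full ever has $M$ inactive nodes afterwards. The probability that this holds while one of the following fails is $O(z^{-p'})$ for every $p'$, for each given time $t$.*

*(a) If all nodes of a given set of bounded size are secured at time $t$, then the set is full at some time in $[t,t+\ell^2]$.*

*(b) Let $\mathcal F$ be a given family of at most $z^{\Gamma_k-D_k}$ seeds of dimension $k$, with mutual distances above a suitable constant. If they all rest on the $j$-secured set at time $t$, then one of them is $(j+1)$-secured by time $t+\ell^3z^{\Gamma_k}/|\mathcal F|$.*

*Proof.* Once a block $A$ is full, $X$ dominates the dynamics in $\bar A$ started from $\bar A$. By solidity, a state missing $i\le M$ nodes of $A$ has energy at least $H(\bar A)+\alpha i$. By (F1), $M$ nodes go missing before time $z^p$ with probability $O(z^{p-\alpha(M-1)})$. There are $O(z^{dp})$ blocks, which proves the first assertion.

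Consider a bounded number of blocks, each with fewer than $M$ inactive nodes. By solidity, these nodes can be listed so that each has at most one neighbour that is not adjacent to an active or an earlier node of the blocks.

With probability at least $c$, the following happens in one unit of time. No minus clock rings in the blocks. For each listed node in turn, its exceptional neighbour switches off, and the node activates before that neighbour returns. All the blocks are then full. Repeating this $\ell^2$ times proves (a).

For $\Delta\in\mathcal F$, let $B$ be the union of the blocks of rank at most $j$ that have been full and lie within distance $2$ of $\Delta$. An *attempt* consists of making $B$ full in one unit of time, and then $B\cup\Delta$ in a further time $Cz^{D_k}$.

For the second part, lower the initial state $\bar B$ to the equilibrium law in $\bar B$. This law has a decreasing density and gives $\bar B$ probability $1-o(1)$. By (F4) we may switch off the nodes of $\bar B$. Lemma 4.3 then shows that the attempt succeeds with probability at least $cz^{D_k-\Gamma_k}$.

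Given the past, simultaneous attempts for different seeds are independent. Running $\lceil\ell^2z^{\Gamma_k-D_k}/|\mathcal F|\rceil$ rounds proves (b). ∎

We use (a) and (b) for polynomially many sets, families and integer times. So w.h.p. they hold simultaneously, and the rest of the argument is deterministic. Put
$$\vartheta_k(r):=\ell^{2k+3}\max\{z^{\Gamma_k}r^{-k},z^{\kappa_k}\}.$$

**Proposition 4.5 (Speed of growth).** *W.h.p. the following hold.*

*(a) Let $k<d$ and $j\le2^d+d-k$. A $k$-cell of size $r\ge b$ that rests on the $j$-secured set becomes $(j+1)$-secured within time $\vartheta_k(r)$.*

*(b) A $1$-secured $d$-seed grows into a concentric $1$-secured cell of size at least $r$ within time $C\ell^{2d+2}(z^{\Gamma_{d-1}}+rz^{\kappa_{d-1}})$.*

*Proof.* For $k=0$, part (a) is Lemma 4.4(b). Let $k\ge1$. Covering by sub-cells, we may assume that $r\le z^{\kappa_k-\kappa_{k-1}}$. Then $r^k\le z^{\Gamma_k-D_k}$, by (1.2) and Lemma 2.2(b). By Lemma 4.4(b), some seed in the cell is $(j+1)$-secured within time $C\ell^3z^{\Gamma_k}r^{-k}$.

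Enlarge this seed layer by layer. Each layer rests on the $(j+1)$-secured set, so by induction it becomes $(j+2)$-secured. Every seed in the enlarged cell rests on the $j$-secured set, and therefore lies in a block of rank $j+1$ all of whose nodes are secured. By Lemma 4.4(a), the enlarged cell is $(j+1)$-secured after a further time $\ell^2$.

The total time spent on layers is at most
$$C\sum_{i\le r}\vartheta_{k-1}(i)\le C\ell^{2k+2}\big(z^{\Gamma_{k-1}}+rz^{\kappa_{k-1}}\big)\le C\ell^{2k+2}z^{\kappa_k}.$$
This proves (a).

For (b), add the $2^d$ cells of Lemma 4.2 in turn by part (a), with ranks up to $2^d+1$. Then restore rank $1$ by Lemma 4.4(a), and sum over the layers in the same way. ∎

## 5 Proof of the main theorems

Section 5.1 treats constant rates and Section 5.2 time-varying rates.

### 5.1 Constant rates

*Proof of Theorem 1.1.* Each $\Gamma_k$ is a finite convex function of $\alpha>0$, and hence continuous. By monotonicity in $\lambda_V$, it therefore suffices to treat irrational $\alpha$.

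*Lower bound.* We use the $d$-frame, in which nothing is frozen.

If $L\le10R_d$, then by Lemma 3.2 the probability that $\zeta_x\le t^-$ for some $x$ is at most $CL^dt^-z^{-\Gamma_d}\le C\ell^{-d}$. By (N), w.h.p. there is no large cluster up to time $t^-$.

If $L>10R_d$, then $t^-=\tau_d$. All rates and times are polynomial in $z$. So, by finite speed of propagation, we may assume that $L$ is at most a fixed power of $z$. Apply Proposition 3.3 around every node. W.o.p. no cluster has diameter in $[R_d,2R_d]$, and so all clusters have diameter below $R_d$. By (3.2), w.h.p. $\zeta_x>t^-$ for all $|x|\le2R_d$.

In both cases, w.h.p. every cluster that visits a given node $x$ before time $t^-$ is not large, and is therefore contained in $X^x$. Also $\zeta_x>t^-$ w.h.p. The second bound in Lemma 3.2 gives $\sup_{t\le t^-}\mathbb P(x\in X(t))\to0$.

At time $T$, the cluster of the origin has at least $a_d(r_0+1)>m_d$ vacancies. Hence $T>t^-$ w.h.p.

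*Upper bound.* Let $r:=\lfloor\min\{z^{\kappa_d-\kappa_{d-1}},L/10\}\rfloor$. By Lemma 4.4(b), a $d$-seed within distance $r$ of the origin is secured by time $C\ell^3z^{\Gamma_d}r^{-d}\le C\ell^3\mathcal T$. By Proposition 4.5(b), it reaches size $2r$ within a further time $C\ell^{2d+2}z^{\kappa_d}$.

So w.h.p. any given node of $V$ lies in a block that has been full before time $t^+$. By (F3) and stability, this block is full at any given later time with probability $1-o(1)$, uniformly in that time. When it is full, its neighbours in $U$ are vacancies. This gives the remaining limit, and also $T\le t^+$ w.h.p. ∎

### 5.2 Time-varying rates

*Proof of Corollary 1.2.* Put $z:=\lambda^{\beta_U}$. For fixed $\delta>0$, up to time $(1-\delta)t_e$ the rates (1.3) lie between constant multiples of $z$ and of $z^{1+\alpha}$, respectively. So the process lies between two processes to which Theorem 1.1 applies, with $\mathcal T=\lambda^{\chi+o(1)}$. This proves the first statement and the lower bound in the second.

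After time $t_e$ no node of $U$ activates, so $(T-t_e)^+$ is bounded in probability. This gives the upper bound in the second statement.

In the queue-based model with polynomially many nodes, Poisson tail bounds show that w.h.p. all queues remain of order $\lambda$ up to time $c\lambda$. The same comparison applies. ∎

*Proof of Theorem 1.3.* As a function of $\alpha$, $\kappa_2$ is continuous, strictly decreasing on $(0,1]$, and equal to $4/3$ on $[1,\infty)$. So $\theta_0\in(0,1)$ is well defined. Put
$$\nu(\theta):=\theta\big(\beta_U\Gamma_2(\alpha(\theta))-1\big),\qquad \rho(\theta):=\theta(1-\beta_U/2).$$
Then $\nu=2\rho$ at $\theta_0$, and $\nu>2\rho$ above $\theta_0$.

Since $\rho(\theta_0)<\theta_0$, we can choose $\theta_1\in(\theta_0,1)$ with $\nu(\theta_1)<2\theta_0$. Next choose $\theta_2\in(\theta_0,\theta_1)$ close to $\theta_0$. We take both $\alpha(\theta_i)$ irrational, and write $\nu_i:=\nu(\theta_i)$ and $\rho_i:=\rho(\theta_i)$. For small $\varepsilon>0$,
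$$\nu_2-\rho_2+3\varepsilon<\rho_1,\qquad \tfrac12\nu_1+\nu_2-2\rho_2+5\varepsilon<\theta_2.\tag{5.1}$$

From time $t_e-4\lambda^{\theta_i}$ onwards, the rates are at least as favourable to $V$ as constant rates with parameters $z_i=\lambda^{\beta_U\theta_i}$ and $\alpha(\theta_i)$. Section 4.3 uses only lower comparisons, so it applies from these times on. We take $M$ and $b$ large enough for both sets of parameters. Increasing $r_0$ is harmless when $d=2$, so the same seeds serve for both.

Identify $V$ with $\mathbb Z^2$ by a rotation. Cells become squares, and the neighbours of a node become the four corners of its unit square.

Since $D_2=1$ and $\beta_U<1$, Lemma 4.4(b) applies to families of order $\lambda^{\nu_i+\varepsilon}$ seeds, and secures one of them within time $\lambda^{\theta_i}$. By Proposition 4.5(b), this seed grows to half-width $\lambda^{\rho_i-\varepsilon}$ within a further time $\lambda^{\theta_i}$. Put
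$$R:=\lfloor\lambda^{\rho_2-\varepsilon}\rfloor,\qquad W:=\lfloor\lambda^{\nu_2-\rho_2+2\varepsilon}\rfloor\gg R .$$
By time $t_e-2\lambda^{\theta_2}$, w.h.p. the following hold.

- By the case $i=1$ and (5.1), there is a $1$-secured $W\times W$ square within distance $\lambda^{\nu_1/2+\varepsilon}$ of the origin.
- By the case $i=2$, every $W\times R$ or $R\times W$ rectangle within distance $\lambda$ of the origin is crossed in its short direction by a $1$-secured strip at least as wide as a seed.

Consider such a rectangle attached to a side of the square. A node in a concave corner between the square and the strip has three of its four neighbours adjacent to $1$-secured nodes. It is therefore a $0$-cell resting on the $1$-secured set, and it is secured within time $\ell^3$. It then completes a seed of secured nodes, so it is $1$-secured after a further time $\ell^2$.

Proceeding along diagonals, the whole rectangle is $1$-secured within time $CW\ell^3$. In this time the square can thus be shifted by $R$ in any of the four directions.

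After $C\lambda^{\nu_1/2+\varepsilon}/R$ shifts it covers the ball that defines $T$. By (5.1), this takes time $o(\lambda^{\theta_2})$. Lemma 4.4(a) now gives $T\le t_e-\lambda^{\theta_2}$ w.h.p., which is the claim with $\delta=\theta_2-\theta_0$. ∎

## References

1. M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988).
2. S. L. Bezrukov and U. Leck, A simple proof of the Karakhanyan–Riordan theorem on the even discrete torus, *SIAM J. Discrete Math.* 23 (2009).
3. B. Bollobás, S. Griffiths, R. Morris, L. Rolla and P. Smith, Nucleation and growth in two dimensions, *Random Structures Algorithms* 56 (2020).
4. B. Bollobás and I. Leader, Compressions and isoperimetric inequalities, *J. Combin. Theory Ser. A* 56 (1991).
5. S. C. Borst, F. den Hollander, F. R. Nardi and M. Sfragara, Transition time asymptotics of queue-based activation protocols in random-access networks, *Stochastic Process. Appl.* 130 (2020).
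6. S. C. Borst, F. den Hollander, F. R. Nardi and M. Sfragara, Wireless random-access networks with bipartite interference graphs, *Random Structures Algorithms* 64 (2024).
7. S. C. Borst, F. den Hollander, F. R. Nardi and S. Taati, Crossover times in bipartite networks with activity constraints and time-varying switching rates, *Ann. Appl. Probab.* 32 (2022).
8. R. Cerf and F. Manzo, Nucleation and growth for the Ising model in $d$ dimensions at very low temperatures, *Ann. Probab.* 41 (2013).
9. P. Dehghanpour and R. H. Schonmann, Metropolis dynamics relaxation via nucleation and growth, *Comm. Math. Phys.* 188 (1997).
10. F. den Hollander, F. R. Nardi and S. Taati, Metastability of hard-core dynamics on bipartite graphs, *Electron. J. Probab.* 23 (2018).
11. F. S. Macaulay, Some properties of enumeration in the theory of modular systems, *Proc. London Math. Soc.* 26 (1927).
12. F. R. Nardi, A. Zocca and S. C. Borst, Hitting time asymptotics for hard-core interactions on grids, *J. Stat. Phys.* 162 (2016).
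13. Y. Otachi and R. Suda, Bandwidth and pathwidth of three-dimensional grids, *Discrete Math.* 311 (2011).
14. Y. Peres and P. Winkler, Can extra updates delay mixing?, *Comm. Math. Phys.* 323 (2013).
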